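\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\Ko}{K_0(\mathcal{AS}_{an})}
\newcommand{\D}{\mathbf{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cone}{\operatorname{cone}}

\title{Virtual Betti numbers of subanalytic arc-symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

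\begin{document}

\begin{abstract}
The mod 2 Betti numbers of compact real analytic manifolds extend to additive invariants of all globally subanalytic sets that are symmetric along arcs. The extension is preserved by bijections whose graphs are such sets, and more generally by finite correspondences that are invertible mod 2. It is unique with these properties, and the class of sets cannot be enlarged.
\end{abstract}

\maketitle

The virtual Poincar\'e polynomial of McCrory and Parusi\'nski \cite{MP1} is an additive invariant of real algebraic varieties which equals the mod 2 Poincar\'e polynomial on the compact nonsingular ones. We extend it to all globally subanalytic sets that are symmetric along arcs, and we show that it is preserved by every bijection whose graph is such a set (Theorem \ref{main}). This invariance is new even when source and target are algebraic. Adjoining any further subanalytic set destroys the invariant (Proposition \ref{maximal}).

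Fichou \cite{F1} extended the virtual Betti numbers to the semialgebraic arc-symmetric sets of Kurdyka \cite{Ku} and Parusi\'nski \cite{P}. Their invariance under semialgebraic bijections with arc-symmetric graph comes from \cite{MP2} (\emph{cf.} \cite{Ca}, 4.15), and in that category they are complete invariants \cite{F2}. Totaro \cite{To} treated compactified real analytic spaces (see also \cite{CG}). These constructions use induction over closed subsets of smaller dimension, and they compare resolutions by blowing up. Such arguments do not apply here. A subanalytic arc-symmetric set need not lie, even locally, in an analytic set of the same dimension, and Adamus \cite{A} has shown that its singular locus need not lie in a closed arc-symmetric set of smaller dimension.

Section \ref{models} provides generically bijective smooth models. Section \ref{chains} replaces the blow-up formula by a relation for complexes of manifolds. Sections \ref{finite} and \ref{poincare} pass from manifolds to arbitrary sets by means of coverings of odd degree.

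Throughout, \emph{subanalytic} means globally subanalytic; see \cite{BM1}, \cite{DM} for background. A \emph{closed manifold} is a compact real analytic manifold without boundary, embedded analytically in some $\R^N$ \cite{Gr}. Homology has coefficients in $\Z_2=\Z/2$, and $P(M)=\sum_i\dim H_i(M)\,t^i$.

\section{Arc-symmetric sets}\label{sets}

\begin{defn}
An \emph{arc} in $\R^N$ is an $N$-tuple of germs of real meromorphic functions at $t=0$. A subanalytic set $X\subset\R^N$ is an \emph{$\AS$ set} if every arc that lies in $X$ for small $t>0$ also lies in $X$ for small $t<0$. An \emph{$\AS$ map} is a map whose graph is an $\AS$ set.
\end{defn}

The semialgebraic $\AS$ sets are those of \cite{P}. Closed manifolds, analytic maps between them, and the zero sets of analytic functions on them are $\AS$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] If an $\AS$ map has finite fibres, the points whose fibre has odd cardinality form an $\AS$ set.
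\item[(b)] $\AS$ sets are stable under Boolean operations, products, and inverse images and injective images by $\AS$ maps. A composite of $\AS$ maps is $\AS$.
\item[(c)] If $X\subset\R^N$ is $\AS$ and $\psi$ is an analytic map from a connected manifold to $\R^N$, then $\psi^{-1}(X)$ or its complement is nowhere dense.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may suppose that the map is a coordinate projection of an $\AS$ set $\Gamma$. Given an arc $\gamma$, consider the half-branches over $t\to0^\pm$ of the curve $\{(t,y)\ |\ (\gamma(t),y)\in\Gamma\}$. Each has a Puiseux parametrization $(\pm s^k,y(s))$, $s>0$, with $k$ minimal. Changing $s$ to $-s$ gives a different half-branch of the same curve. So the numbers of half-branches over $t>0$ and over $t<0$ have the same parity.

Part (b) follows from the definition and (a). For (c), put $Y=\psi^{-1}(X)$. The frontier of $Y$ is nowhere dense. By symmetry, $Y$ meets each compact segment of a coordinate ball in a finite or cofinite set. Thus no ball contains interior points of both $Y$ and its complement, and (c) follows by connectedness.
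\end{proof}

\begin{example}
Let $M\subset\R^N$ be a closed manifold whose Zariski closure has larger dimension. The set
\begin{equation*}
X=\{(a,b,bq)\ |\ a^2+b^2=1,\ q\in M\}
\end{equation*}
is compact and $\AS$ (\emph{cf.} \cite{A}). Near $(1,0,0)$ it is a cone over $M$, so it lies in no analytic germ of its own dimension.
\end{example}

\begin{defn}\label{groth}
Two $\AS$ sets $X$ and $Y$ are \emph{equivalent} if there are $\AS$ maps $X\to S\leftarrow Y$ with finite fibres, and an $\AS$ set $\Gamma\subset X\times_SY$, such that over every point of $S$ the incidence matrix of $\Gamma$ is invertible mod 2. The \emph{Grothendieck ring} $\Ko$ is generated by the classes $[X]$ of $\AS$ sets, subject to
\begin{enumerate}
\item[(1)] $[X]=[Y]$ if $X$ and $Y$ are equivalent,
\item[(2)] $[X]=[X\setminus Y]+[Y]$ for every $\AS$ set $Y\subset X$.
\end{enumerate}
Multiplication is induced by the cartesian product.
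\end{defn}

Every $\AS$ bijection $X\to Y$ is an equivalence, with $S=Y$. No continuity is required in (1), and the sets in (2) need not be locally closed.

\begin{thm}\label{main}
There is a unique group homomorphism $\beta:\Ko\to\Z[t]$ such that $\beta(M)=P(M)$ for all closed manifolds $M$. It is a surjective ring homomorphism, and its kernel is the torsion subgroup. If $X\neq\emptyset$ then $\beta(X)$ has degree $\dim X$ and positive leading coefficient. Its value at $t=-1$ is the Euler characteristic with compact supports $\chi_c(X)$.
\end{thm}

Here $\chi_c$ is the alternating count of the cells in a cell decomposition. The theorem is proved in Section \ref{poincare}. By the uniqueness statement of \cite{MP1}, on real algebraic sets $\beta$ is the usual virtual Poincar\'e polynomial.

\begin{cor}
\begin{enumerate}
\item[(a)] Real algebraic sets related by an $\AS$ bijection have the same virtual Betti numbers. This applies to every subanalytic bijection of compact algebraic sets whose composite with each analytic arc is analytic.
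\item[(b)] Every injective $\AS$ map $f:X\to X$ is surjective.
\end{enumerate}
\end{cor}

\begin{proof}
In the second sentence of (a) the graph is $\AS$ by analytic continuation. In (b) we have $\beta(X\setminus f(X))=0$.
\end{proof}

\begin{prop}\label{maximal}
Let $\mathcal C$ be a class of subanalytic sets which strictly contains the $\AS$ sets and is stable under Boolean operations, products, and injective coordinate projections. If $e$ is additive on $\mathcal C$ and invariant under bijections with graph in $\mathcal C$, then $e(\R)=-e(\mathrm{point})$. Thus $\beta$ does not extend to $\mathcal C$.
\end{prop}

\begin{proof}
There are $X\in\mathcal C$, an arc $\gamma$, and $\varepsilon>0$ such that for $0<|t|<\varepsilon$ we have $\gamma(t)\in X$ exactly when $t>0$. The map $s\mapsto\gamma(\varepsilon s/(1+s^2))$ is $\AS$ on $\R\setminus\{0\}$, so both open half-lines belong to $\mathcal C$. Each is mapped bijectively onto $\R$ by $s\mapsto s-1/s$. Hence $e(\R)=2e(\R)+e(\mathrm{point})$. But $\beta(\R)=P(S^1)-1=t$.
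\end{proof}

\section{Smooth models}\label{models}

An $\AS$ map $W\to X$ between sets of dimension $\le n$ is \emph{generically bijective} (in dimension $n$) if its fibres are finite and the points of $X$ whose fibre is not a single point form a set of dimension $<n$.

\begin{prop}\label{model}
Let a finite group $G$ act by $\AS$ maps on an $\AS$ set $X$ of dimension $\le n$, and let finitely many bounded $\AS$ maps $f_a$ be given on $X$. There are a closed manifold $M$ of pure dimension $n$ with an analytic $G$-action, an invariant $\AS$ set $W\subset M$ with $\dim(M\setminus W)<n$, and an equivariant generically bijective $\AS$ map $\pi:W\to X$, such that each $f_a\circ\pi$ extends analytically to $M$.
\end{prop}

The uniformizations of \cite{BM1} and \cite{BP} are not generically bijective, so we must prove this auxiliary statement. As in Nash blowing-up, we adjoin derivatives of the coordinates to $X$. Following Zariski \cite{Z}, we first work along one valuation and then use compactness.

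Let $\mathcal O$ be the ring of convergent complex power series in $n$ variables, and let $L$ be an algebraic closure of its fraction field. The partial derivatives extend to $L$. We call $g\in L^n$ a \emph{coordinate system} if its Jacobian is nonzero, and we write $\partial_g^\alpha$ for derivatives with respect to $g$. Fix $x_1,\dots,x_N\in\mathcal O$ such that $(x_1,\dots,x_n)$ is a coordinate system. Let $\mathcal F\subset L$ be the algebraic closure of the field generated over $\C$ by the $x_j$ and all their derivatives with respect to $x_1,\dots,x_n$.

Let $V\supset\mathcal O$ be a valuation ring of $L$. Its rank is at most $n$. By Hironaka \cite{Hi}, any finite subset of $V$ lies in a regular local ring $R$, essentially of finite type over $\mathcal O$ and dominated by $V$. By the Jacobian criterion, regular parameters $y_1,\dots,y_r$ of $R$ extend to a coordinate system $y\in R^n$ whose derivations preserve $R$.

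\begin{lem}\label{local}
There is a coordinate system $g\in\mathcal F^n$ such that the $g_i$ and all the $\partial_g^\alpha x_j$ lie in $V$.
\end{lem}

\begin{proof}
We use induction on the rank. In rank $0$ take $g=(x_1,\dots,x_n)$. Otherwise let $\mathfrak p$ be the largest nonmaximal prime of $V$, and let $g$ satisfy the lemma for $V'=V_{\mathfrak p}$. Replacing $g_i$ by $1/g_i$ if $g_i\notin V$, we may assume $g\in V^n$. Let $K$ be the completion of $V'/\mathfrak p$ for the absolute value $|\cdot|$ defined by $V/\mathfrak p$, and let $K^\circ$ be its valuation ring.

\smallskip\noindent\emph{Step 1: bounding the poles.}
Choose $R$ as above, containing $g$, such that $J=\det(\partial g/\partial y)$ is a unit times a monomial in $y_1,\dots,y_r$. Then $\hat R=\kappa_0[[y_1,\dots,y_r]]$, where $\kappa_0$ is the common kernel of $\partial_{y_1},\dots,\partial_{y_r}$. The map $R\to K^\circ$ extends to $\hat R$. Enlarge $\kappa_0$ to a coefficient field $\kappa\subset K^\circ$. Number the parameters so that $0<|y_i|<1$ for $i\le l$ and $y_i\in\mathfrak p$ for $l<i\le r$.

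The element $f=\partial_g^\alpha x_j$ lies in $J^{-2|\alpha|}R$, and by the chain rule all its $y$-derivatives lie in $V'$. Suppose $a=y^\mu f\in R$ with $\mu_i>0$ and $y_i\in\mathfrak p$. Then $a$ and all its derivatives in the other variables lie in $\mathfrak p\cap R$, so the expansion of $a$ in $\hat R$ is divisible by $y_i$. Therefore there is a monomial $m$ in $y_1,\dots,y_l$ with
\begin{equation}\label{poles}
m^{|\alpha|}\partial_g^\alpha x_j\in R\qquad\text{for all }\alpha,\,j.
\end{equation}
If $l=0$ we are done. Otherwise, for $f\in R[1/m]$ let $\hat f(y_1,\dots,y_l)$ be its expansion with $y_{l+1},\dots,y_r$ set equal to zero.

\smallskip\noindent\emph{Step 2: auxiliary variables.}
Choose $d$ with $|y_i|^d<|m|$ for all $i\le l$. Let $Q_c(\eta)$ be the general polynomial map of degree $<d$ from $l$-space to $n$-space, with indeterminate coefficients $c$. Put $B=(\eta,c)$, a tuple of $p$ indeterminates. Let $b\in K^p$ consist of $y_1,\dots,y_l$ and the coefficients of $\hat g$ in degrees $<d$. Let $\mathcal A=\Q[g,\partial_g^\alpha x_j]\subset V'$, and let $\mathcal R$ be the localization of $\mathcal A[B]$ at the kernel of the evaluation $\mathcal A[B]\to K$, $B\mapsto b$.

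For $f\in\mathcal R$ let $|f|$ be the absolute value of its image in $K$. If $|f|\le1$, let $\bar f\in\kappa$ be its residue. A \emph{coordinate system of $\mathcal R$} is an $(n+p)$-tuple whose Jacobian with respect to $(g,B)$ is a unit. Taylor expansion in $(g,B)$ maps $\mathcal R$ to $K[[z_1,\dots,z_{n+p}]]$, and the series identities below are read in this ring. A formal series over $\kappa$ in elements whose constant terms have absolute value $<1$ converges there coefficientwise.

Call a coordinate system $(u,w,c)$ of $\mathcal R$ a \emph{chart} if the $|u_i|\in(0,1)$ are multiplicatively independent, $|w_i|\le1$, the values of the $c_i$ lie in $\kappa$, and for some monomial $\theta$ in $u$ and all $j$,
\begin{equation}\label{chart}
x_j\in\kappa[[u,\,w-\bar w,\,s/\theta]],\qquad s=c-\bar c.
\end{equation}
We shall use \emph{monomial changes} (Perron transformations, \cite{Z}). Given finitely many Laurent monomials in $u$ of absolute value $<1$, one can replace $u$ by another basis of the group of Laurent monomials, again of absolute value $<1$, in which these monomials and the old $u_i$ have nonnegative exponents.

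We show that a chart exists. Put $v=(g-Q_c(\eta))/m(\eta)$. Then $|v_i|<1$, and $(\eta,v,c)$ is a coordinate system. Choose a basis $(u,w')$ of the Laurent monomials in $\eta$ with $|w_i'|=1$ and with the $|u_i|<1$ independent. After a monomial change, each $\eta_i$ and each $\eta^\mu/m(\eta)$ with $|\mu|=d$ is a nonconstant monomial in $u$ times a Laurent monomial in $w'$. Let $w=(w',v)$, and let $\theta$ be the $u$-part of $m(\eta)$. Then
\begin{equation*}
\frac{g-\hat g(\eta)}{m(\eta)}=v+\frac{Q_s(\eta)}{m(\eta)}+\frac{Q_{\bar c}(\eta)-\hat g(\eta)}{m(\eta)}
\end{equation*}
lies in the maximal ideal of the ring in \eqref{chart}. Moreover
\begin{equation*}
x_j=\sum_\alpha\frac1{\alpha!}\,\widehat{\partial_g^\alpha x_j}(\eta)\,(g-\hat g(\eta))^\alpha .
\end{equation*}
Indeed the right side has zero $\eta$-derivatives by the chain rule, and at $\eta=(y_1,\dots,y_l)$ it is the Taylor series of $x_j$. So \eqref{poles} gives \eqref{chart}.

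\smallskip\noindent\emph{Step 3: there is a chart with no coordinates $c$.}
Given a chart with $c=(c_1,c')$, we construct one with $c'$ in place of $c$. Let $C=\kappa[[u,w-\bar w]]$ and write $x_j=\sum a_{jk\gamma}s_1^ks'^\gamma$. If every $\theta^{|\gamma|}a_{jk\gamma}$ lies in $C$, we simply move $c_1$ to the list $w$.

Otherwise choose $j,k,\gamma$ for which this fails, with $k\geq1$ minimal, and put
\begin{equation*}
h=\theta^{|\gamma|}\partial_{c_1}^{k-1}\partial_{c'}^\gamma x_j\in\mathcal R,\qquad h=\sum_\delta h_\delta s^\delta .
\end{equation*}
After replacing $\theta$ by $\theta^k$ we have $h_\delta\in\theta^{-|\delta|}C$ for all $\delta$. The coefficient $h_1$ of $s_1$ is not in $C$. Say that $h_1=\sum\varphi_\nu(w)u^\nu$ involves negative powers of $u_1$. Among its terms with $\nu_1<0$, let $u^\mu$ have the greatest absolute value. Differentiating $h$ with respect to $w$, we may assume that $\varphi_\mu$ is a unit.

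Let $H=\partial_{u_1}^Dh$ and $\rho=u_1^Du^{-\mu}$, with $D$ so large that
\begin{equation*}
|\rho/\theta|<1,\qquad|\rho^2/(\theta^2u_1^D)|<1 .
\end{equation*}
Then $H_0\in C$ and $H_\delta\in u_1^{-D}\theta^{-|\delta|}C$. The terms of $h_1$ with $0\le\nu_1<D$ are killed by the differentiation, and those with $\nu_1\ge D$ have $|u^\nu|\le|u_1^D/\theta|<|u^\mu|$. So $\rho^{-1}$ is strictly larger than every other monomial of $H_1$. By Dickson's lemma, those other monomials are multiples of finitely many of them. Thus after a monomial change $\rho H_1$ is a unit of $C$, and $\rho/\theta$ and $\rho^2/(\theta^2u_1^D)$ lie in $C$. (Here $u_1$ keeps its old meaning.)

Put $\theta'=u_1^D\theta$. The ring $\kappa[[u,w-\bar w,s_1/\rho,s'/\theta']]$ now contains $H$ and all the $x_j$, and the derivative of $H$ with respect to $s_1/\rho$ is a unit. So $H-\bar H$ can replace $s_1/\rho$ as a variable, and $(u,(w,H),c')$ is a chart.

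Iterating, we obtain a coordinate system $\xi$ of $\mathcal R$ with $|\xi_i|\le1$ and $x_j\in\kappa[[\xi-\bar\xi]]$. In particular $|\partial_\xi^\alpha x_j|\le1$ for all $\alpha$.

\smallskip\noindent\emph{Step 4: removing the auxiliary variables.}
Let $\mathcal F_0\subset\mathcal F$ be the fraction field of $\mathcal A$; it is countable. Let $V_0=V\cap\mathcal F_0$, with maximal ideal $\mathfrak m_0$ and residue field $k_0$. Put $A=V_0[\xi,\partial_\xi^\alpha x_j]\subset\mathcal F_0(B)$, and let $I$ be the kernel of $k_0[Y]\to A/\mathfrak m_0A$, $Y\mapsto\xi$.

Expansion in $B$ alone maps $A$ to $K[[B-b]]/(B-b)^{k+1}$. By Taylor's formula in $\xi$, the image lies in the $K^\circ$-algebra $E_k$ generated by the $\xi_i-\xi_i(b)$. These elements generate the maximal ideal, so $E_k$ is a free $K^\circ$-module of rank $\binom{k+p}{p}$. Its reduction is a quotient of $\kappa[Y]/(I,(Y-\bar\xi)^{k+1})$. Since this holds for all $k$, we have $\dim k_0[Y]/I\ge p$.

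So some $p$ of the coordinates, say $\xi''=(\xi_{n+1},\dots,\xi_{n+p})$, are algebraically independent over $k_0$ modulo a prime of $A$ containing $\mathfrak m_0$. Let $V_1\supset A$ be a valuation ring of $\mathcal F_0(B)$ centered at this prime. It induces the Gauss extension of $V_0$ on $\mathcal F_0(\xi'')$, and $\mathcal F_0(B)$ is algebraic over $\mathcal F_0(\xi'')$.

As $k_0$ is countable, there is $\lambda\in\C^p$ whose image in the residue field of $V$ is algebraically independent over $k_0$. Extensions of a valuation to an algebraic closure are conjugate, so $\xi''\mapsto\lambda$ extends to an $\mathcal F_0$-embedding $\iota:\mathcal F_0(B)\to\mathcal F$ with $\iota(V_1)\subset V$. For $i\le n$ put $D_i=\sum_j\iota(\partial g_j/\partial\xi_i)\,\partial_{g_j}$. Then $D_i\iota=\iota\partial_{\xi_i}$ on $\mathcal F_0(\xi'')$, hence on $\mathcal F_0(B)$. Therefore $g'=\iota(\xi_1,\dots,\xi_n)\in V^n$ is a coordinate system with derivations $D_i$, and $\partial_{g'}^\alpha x_j=\iota(\partial_\xi^\alpha x_j)\in V$.
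\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
We may assume $\dim X=n>0$. Make $X$ bounded by inverse stereographic projection. Then embed it by all the $G$-translates of its coordinates and of the $f_a$. Now $G$ acts linearly on $\R^N\supset X$, and the $f_a$ are linear. Let $X^\circ\subset X$ be an invariant subanalytic analytic $n$-manifold, open in $\bar X$, with $\dim(X\setminus X^\circ)<n$. We allow $X^\circ$ to shrink.

It suffices to find $M$ and an equivariant analytic map $\pi:M\to\R^N$ taking a dense open subset isomorphically onto $X^\circ$. For then let $W$ be the set of points of $\pi^{-1}(X)$ where $\pi$ has rank $n$. The fibres of $W\to X$ are finite, and by density there cannot be two disjoint sections over an $n$-cell.

By the uniformization theorem \cite{BM1} there are a closed $n$-manifold $U$ and an analytic map $x:U\to\R^N$ with image $\overline{X^\circ}$, of generic rank $n$ on every component. Choose linear coordinates so that $dx_1\wedge\dots\wedge dx_n$ is generically nonzero. A \emph{differential function} is a quotient of real polynomials in the $x_j$ and their derivatives with respect to $x_1,\dots,x_n$; on a component where the denominator vanishes identically we take it to be $0$. It is defined generically on $X^\circ$ and is meromorphic on $U$. For a finite tuple $h$ of differential functions, choose a sequence of blow-ups $U_h\to U$ on which $h$ becomes an analytic map to $(\PP^1)^s$. Call a point of $U_h$ \emph{regular} if the germ of $(x,h)$ there takes values in an $n$-dimensional complex analytic germ. This is an open condition.

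We claim that for some $h$ every point is regular. Consider the compact space of ultrafilters $\omega$ on $U$ that contain no nowhere dense subanalytic set. Taking limits maps this space continuously onto $U_h$. The limit of $\omega$ is regular if and only if $(x,h)$ lies $\omega$-almost everywhere in an irreducible $n$-dimensional analytic germ at $\lim_\omega(x,h)$. This property persists when $h$ is enlarged, because differential functions are meromorphic on that germ. By compactness it is enough to find $h$ for one $\omega$.

Let $\mathcal O$ be the complexified local ring of $U$ at the limit of $\omega$. The meromorphic germs with finite limit along $\omega$ form a valuation ring with residue field $\C$. Extend it to a valuation ring $V$ of $L$, and take $g$ from Lemma \ref{local}. Each $g_i$ satisfies an equation
\begin{equation}\label{quasifinite}
\sum_jh_{ij}\,g_i^j=0,
\end{equation}
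whose coefficients are differential functions in $V$, one of them equal to $1$. Let $h=(h_{ij})$. Choose a regular local ring $R_0\subset\operatorname{Frac}\mathcal O$ as above containing $h$, and another one $R\supset R_0$ containing $g$. They define a map $\Delta\to\Delta_0$ of smooth $n$-dimensional germs, of generic rank $n$, and $\omega$ lifts to $\Delta_0$ and converges to its base point.

Reducing Taylor's formula modulo the maximal ideal of $V$ gives $x=\Psi(g)$ in $\hat R$, for a formal series $\Psi$ centered at $g(0)$. A formal series converges if its composite with an analytic map of nonzero Jacobian converges \cite{EH}. So $\Psi$ converges, and $h$ is a meromorphic function of $g$. By \eqref{quasifinite} the closure of the graph of $g\mapsto(x,h)$ projects to $(x,h)$-space with finite fibres. Hence $(x,h)$ maps $\Delta$, and therefore $\Delta_0$, into an $n$-dimensional analytic germ. This proves the claim. We may enlarge $h$ so that $G$ permutes its entries.

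Let $\mathcal Z$ be the set of all irreducible $n$-dimensional analytic germs in $\C^N\times\PP^1(\C)^s$. It is a Hausdorff complex space, in which the normalization of each locally closed analytic set of pure dimension $n$ is open. Both $G$ and complex conjugation act on it. After shrinking $X^\circ$, the complexified germs of the graph of $h$ embed $X^\circ$ in $\mathcal Z$. By the claim and the universal property of normalization, $(x,h)$ lifts continuously to $U_h\to\mathcal Z$. So $X^\circ$ has compact closure in $\mathcal Z$.

Take the canonical resolution $\tilde\Omega$ of a relatively compact invariant neighborhood of this closure. It is proper and an isomorphism over the smooth locus, and the actions lift to it (\cite{BM2}, \cite{Te}). The fixed set of conjugation in $\tilde\Omega$ is a real analytic $n$-manifold, in which $X^\circ$ is open and relatively compact. Let $M$ be the union of the components that meet $X^\circ$, and let $\pi:M\to\R^N$ be the projection. By Lemma \ref{basic}(c), $\pi$ is a local isomorphism to $X^\circ$ at generic points of $M$. The $\PP^1$-coordinates at those points are given by $h$, by analytic continuation. Thus $X^\circ$ is dense in $M$, and $M$ is compact.
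\end{proof}

\section{Complexes of manifolds}\label{chains}

Let $\Z_2[X]$ be the vector space with basis $X$. A \emph{correspondence} from $X$ to $Y$ is a linear map $\Z_2[X]\to\Z_2[Y]$ whose matrix, viewed as a subset of $X\times Y$, is $\AS$. Correspondences compose, by Lemma \ref{basic}(a). A correspondence is \emph{elementary} if it is a finite sum of $\AS$ maps, each defined on an $\AS$ subset of $X$ and extended by zero. If $p:F\to X$ is an $\AS$ map with finite fibres, its transpose $p^t$ is a correspondence. We call $p$ \emph{odd} if all its fibres have odd cardinality; then $pp^t=1$.

\begin{defn}
A \emph{pair} $(T,e)$ consists of an $\AS$ set $T$, an action of a finite group $G$ on $T$ by $\AS$ maps, and an idempotent $e\in\Z_2[G]$. It stands for the vector space $e\Z_2[T]$. Morphisms $(T,e)\to(T',e')$ are the elementary correspondences $\phi$ with $\phi=e'\phi e$. A \emph{complex} is a bounded chain complex of finite direct sums of pairs. It is \emph{acyclic} if it has a contracting homotopy made of correspondences, not necessarily elementary.
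\end{defn}

Between closed manifolds, a morphism is \emph{analytic} if it is a sum of analytic maps, each defined on a connected component. Two analytic morphisms that agree on a dense set are equal. A complex is \emph{smooth} if its sets are closed manifolds and its actions and differentials are analytic. For such a complex $B$ put
\begin{equation*}
P(B)=\sum_i(-1)^iP(B_i),\qquad P(M,e)=\sum_k\dim eH_k(M)\,t^k .
\end{equation*}

\begin{prop}\label{acyclic}
If $B$ is smooth and acyclic, then $P(B)=0$.
\end{prop}

The proof follows the use of Gersten complexes by Gillet and Soul\'e \cite{GS}. The filtration is modelled on the Nash constructible filtration of \cite{MP2}. We compute its homology by a decomposition of the diagonal, in the manner of Bloch and Srinivas \cite{BS}.

\begin{proof}
For a closed manifold $M$, let $C_k(M)$ be the group of subanalytic subsets of dimension $\le k$ under symmetric difference, modulo those of dimension $<k$. With the usual boundary these chains compute $H_*(M)$ \cite{Ha}. A subanalytic map or a correspondence sends a chain to the set of points that are covered an odd number of times. This action is additive and functorial. For analytic morphisms it commutes with $\partial$.

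Let $\Phi_dC_k(M)$ be spanned by the chains
\begin{equation}\label{generator}
f_*\{h_1>0,\dots,h_d>0\},
\end{equation}
where $f:T\to M$ and $h_i:T\to\R$ are $\AS$ maps and $\dim T\le k$. Put $\Phi_d=0$ for $d<0$. Every correspondence preserves $\Phi_d$: replace $T$ by its fibre product with the matrix.

First we show that $\partial\Phi_d\subset\Phi_{d-1}$. Apply Proposition \ref{model} to $f$ and the $h_i/(1+h_i^2)$, and blow up. We may then assume that $T$ is a connected closed $k$-manifold, that $f$ and the $h_i$ are analytic, and that $\prod h_i$ defines a divisor with simple normal crossings. Let $a_i$ be the order of $h_i$ along a component $E$. If all $a_i$ are even, $E$ does not contribute to the boundary. If, say, $a_1$ is odd, then $E$ contributes the subset defined by the $d-1$ inequalities $h_i^{a_1}/h_1^{a_i}>0$, $i\ge2$.

Thus $\mathcal N^q_k(M)=\Phi_{k-q}C_k(M)$ is a subcomplex. We claim that inclusion induces
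\begin{equation}\label{pure}
H_k(\mathcal N^q(M))\cong H_k(M)\qquad(k\ge q).
\end{equation}
We may assume that $M$ is connected. By Thom's theorem every homology class is represented by a map from a closed manifold, which can be taken analytic. This gives surjectivity. For injectivity, let $c\in\Phi_dC_k(M)$ be homologous to zero. We must show that $c\in\partial\Phi_{d+1}$.

Maps of closed manifolds that represent a basis of mod 2 homology generate unoriented bordism as a module over the bordism ring (\cite{CF}, 17.1). So the diagonal $M\to M\times M$ is bordant to a disjoint union of product maps $a_i\times b_i:A_i\times A_i'\to M\times M$, which we take analytic. Double the bordism and apply relative analytic approximation. We obtain a closed manifold $Q$, an analytic function $h$ on $Q$ with regular value $0$, and an analytic map $(p_1,p_2):Q\to M\times M$ whose restriction to $\{h=0\}$ consists of the diagonal and the $a_i\times b_i$.

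Choose a Whitney stratification of $M$ compatible with $c$, and with the fibre dimensions and parities in a presentation of $c$ by chains \eqref{generator}. Compose $p_1$ and $p_2$ with the same generic analytic diffeomorphism of $M$. Then $p_1$ and its restriction to $\{h=0\}$ are transverse to all strata. The sets $T\times_MQ$ have dimension $\le k+1$, so
\begin{equation*}
c'=p_{2*}\bigl(p_1^{-1}(c)\cap\{h>0\}\bigr)\in\Phi_{d+1}C_{k+1}(M),
\qquad
\partial c'=c+\sum_ip_{2*}\bigl(a_i^{-1}(c)\times A_i'\bigr).
\end{equation*}
The $i$th term vanishes unless $\dim A_i'=k$. In that case $a_i^{-1}(c)$ is finite, and its cardinality is even because $c$ is homologous to zero. So $\partial c'=c$, which proves \eqref{pure}.

Now the contracting homotopy of $B$ acts on the groups $\mathcal N^q_k$. Hence the $\mathcal N^q(B_i)$ form an exact sequence of complexes. Since $\mathcal N^q_k=0$ for $k<q$, taking Euler characteristics gives
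\begin{equation*}
\sum_i\sum_{k\ge q}(-1)^{i+k}\dim H_k(B_i)=0.
\end{equation*}
Subtracting the equations for $q$ and $q+1$ shows that the coefficient of $t^q$ in $P(B)$ is zero.
\end{proof}

\section{Maps with finite fibres}\label{finite}

We cannot assume that a smooth model is injective outside an $\AS$ set of smaller dimension. Locally it may look like $(x,y)\mapsto(x^3-x,y,xy)$, and nothing forces the arc $y=0$ to lie on an $\AS$ curve. So we must work with odd maps, much as one uses coverings of degree prime to $\ell$ in \cite{Ke}. The finite resolutions below adapt the Brauer construction and the theory of modules over orbit categories (\emph{cf.} \cite{Lu}).

Let $F\to T$ be an $\AS$ map with finite fibres. Their cardinality is bounded. Let $F_k$ be the $\AS$ set of ordered $k$-tuples of distinct points of one fibre, with $F_0=T$. Forgetting and permuting entries gives \emph{projections} $F_l\to F_k$. Suppose that finitely many $\AS$ subsets of the $F_k$ are given; we call them \emph{relations}. Close this collection under Boolean operations, inverse images by projections, and the operation of Lemma \ref{basic}(a) for projections. Membership of a tuple in the resulting sets depends only on the isomorphism class of the fibre with its relations and this tuple. So we get finite Boolean algebras, whose atoms we call \emph{types}. A type $\tau\subset F_k$ has \emph{length} $k$, and $\Aut\tau$ is its stabilizer in the symmetric group $S_k$.

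A projection maps each type into a type, with fibres of constant parity. We call $\tau$ \emph{saturated} if every projection to $\tau$ from a longer type has even fibres. Since lengths are bounded, every type receives an odd projection from a saturated type.

A \emph{standard object} is a finite sum of pairs $(\tau,e)$ with $e\in\Z_2[\Aut\tau]$. \emph{Standard morphisms} are sums of projections. A correspondence between types is \emph{uniform} if it is a sum of terms $p'p^t$, where $p$ and $p'$ are projections from a type. Equivalently, it preserves fibres over $T$, and its entry at $(\y,\y')$ depends only on the coincidences between the two tuples and on the type of their union. Uniform correspondences are closed under composition.

Let $\tau$ be saturated and fix $\x\in\tau$. For a type $\sigma$, let $\sigma(\tau)$ be spanned by the tuples of $\sigma$ whose entries occur in $\x$. For a uniform $\phi:\sigma\to\sigma'$, let $\phi(\tau):\sigma(\tau)\to\sigma'(\tau)$ be the corresponding submatrix. In a product of two such matrices, the intermediate tuples not contained in $\x$ are counted by fibres of projections from longer types to $\tau$, so they contribute zero. Thus $A\mapsto A(\tau)$ is an additive functor to $\Z_2[\Aut\tau]$-modules, defined also on images of uniform idempotents. If $A$ is standard, evaluation at $\x$ identifies the standard morphisms $\tau\to A$ with $A(\tau)$.

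\begin{lem}\label{resolution}
Let $B$ be a standard object. Let $Z\subset B$ be both the kernel of a standard morphism and the image of a uniform idempotent. Suppose $Z(\tau)=0$ for all saturated $\tau$ of length $<k$. Then there is a complex
\begin{equation*}
0\to R_r\to\dots\to R_0\to Z\to0
\end{equation*}
with standard differentials and a uniform contracting homotopy, in which the $R_i$ are standard objects on saturated types of length $\ge k$.
\end{lem}

\begin{proof}
We first show that a uniform $\phi:A\to Z$ has a uniform section if all the $\phi(\tau)$ are onto. It suffices to lift each uniform $\psi:\sigma\to Z$, and we do so by descending induction on the length of $\sigma$. If $\sigma$ is not saturated, it is a uniform retract of a longer type. If it is saturated, we can subtract from $\psi$ a map that factors through $\phi$ so that $\psi(\sigma)$ kills $\x$. Then $\psi$ has no entries $(\x,\y)$ with $\y$ contained in $\x$, so it factors through a sum of longer types.

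Since $Z$ is the kernel of a standard morphism, each element of $Z(\tau)$ defines a standard morphism $\tau\to B$ with values in $Z$. The sum $A\to Z$ of all the nonzero ones is split onto. For $\tau$ of length $k$ the module $A(\tau)$ is free, so $Z(\tau)$ is projective. Thus it is a sum of ideals generated by idempotents $e\in\Z_2[\Aut\tau]$. Replace the length $k$ part of $A$ by the corresponding pairs $(\tau,e)$, using one $\tau$ from each $S_k$-orbit. We get a split surjection $R_0\to Z$ whose kernel satisfies the hypothesis with $k+1$ in place of $k$. Now iterate. When $k$ exceeds all lengths, the first paragraph with $A=0$ shows that the kernel is zero.
\end{proof}

If a finite group $G$ acts on $F\to T$ and preserves the relations, then the types are invariant and uniform correspondences commute with $G$. So we may apply an idempotent of $\Z_2[G]$ to the complex of the lemma. For $Z=B=T$ we call $R\to T$ a \emph{standard resolution}.

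\begin{example}\label{odd}
Let $p:F\to T$ be odd, and take no relations. The parity of the fibres of $F_l\to F_k$ depends only on $k$ and $l$, so the types are the nonempty $F_k$. The kernel $Z$ of $p$ is the image of $1+p^tp$, and $Z(\tau)=0$ for saturated $\tau$ of length $<2$. Hence there is a complex
\begin{equation*}
0\to R_r\to\dots\to R_0\to F\to T\to0,
\end{equation*}
contractible by correspondences over $T$, in which each $R_i$ is a sum of pairs $(F_k,e)$ with $k\ge2$ and $e\in\Z_2[S_k]$.
\end{example}

\begin{lem}\label{lift}
Let $Y$ be an acyclic complex, and let $z:T\to Y_i$ be a morphism with $dz=0$. There are an odd map $p:S\to T$ and a morphism $y':S\to Y_{i+1}$ with $zp=dy'$.
\end{lem}

\begin{proof}
We have $z=dy$ for a correspondence $y$. Write $z=\sum z_a$ and $d=\sum d_b$ as sums of partial $\AS$ maps between the underlying sets. Let $F\to T$ be the matrix of $y$, with the relations $d_b(x)=z_a(t)$ and $d_b(x)=d_{b'}(x')$, for $x,x'$ in the fibre over $t$. Let $S$ be a disjoint union of saturated types which is odd over $T$.

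For $\x\in S$ over $t$, let $y'$ be the sum of the entries of $\x$, and put $y''=y(t)-y'$. Then $dy''=z(t)-dy'$ is supported on the points $z_a(t)$ and $d_{b'}(x')$ with $x'$ in $\x$. For each such point and each $b$, the number of elements of the fibre outside $\x$ that $d_b$ maps to it is even, by saturation. So $dy''=0$. Finally compose $y'$ with the idempotent of $Y_{i+1}$.
\end{proof}

\begin{lem}\label{null}
Let $G$ act on $T$, let $Y$ be acyclic, and let $z:T\to Y$ be a chain map, with $T$ in degree $0$. There is a $G$-equivariant standard resolution $R\to T$ such that $R\to Y$ is null-homotopic by an elementary homotopy.
\end{lem}

\begin{proof}
We show by induction on $i$ that $R\to Y$ can be made homotopic to a map $z_i$ that vanishes in degrees $<i$. This suffices, as $Y$ is bounded. For $i=0$ take $F=\emptyset$ and $R=T$.

Given $F$, $R$ and $z_i$, we have $dz_i=0$ on $R_i$. For each summand $(\sigma,e)$ of $R_i$, Lemma \ref{lift} gives an odd map $S\to\sigma$ on which $z_ie$ becomes a boundary. We make it equivariant by taking the fibre product of its $G$-translates. Let $F'$ be the disjoint union of $F$ and these sets $S$. As relations take the old ones, the summands of $F'$, and the graphs of the maps $S\to\sigma$. Let $R'\to T$ be a standard resolution for $F'$.

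If $\x'$ has saturated type $\tau'$, then its entries in $F$ form a tuple of saturated type $\tau$ for $F$. The complex $R(\tau)\to T(\tau)$ is exact, so the identity of $T$ lifts, degree by degree, to a chain map $\rho:R'\to R$ made of projections. Moreover, over a subtuple of $\x'$ of type $\sigma$ the set $S$ has an odd number of points, and an even number of them lie outside $\x'$. So every projection $\tau'\to\sigma$ factors through $S$. Hence $z_i\rho=dy$ on $R'_i$ for some morphism $y:R'_i\to Y_{i+1}$, and we put $z_{i+1}=z_i\rho-dy-yd$.
\end{proof}

\section{The virtual Poincar\'e polynomial}\label{poincare}

Consider the homotopy category of complexes, with elementary chain maps and homotopies. The acyclic complexes form a thick subcategory. Let $\D$ be the Verdier quotient; a complex is zero in $\D$ exactly when it is acyclic. Let $\D_n$ be the strictly full triangulated subcategory generated by the pairs $(T,e)$ with $\dim T\le n$, and put $\D_n=0$ for $n<0$. An \emph{$n$-equivalence} is a morphism whose cone lies in $\D_{n-1}$. Composites of $n$-equivalences are $n$-equivalences, and so are chain maps that are $n$-equivalences in each degree.

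\begin{lem}\label{generic}
An equivariant map $W\to T$ which is generically bijective in dimension $n$ induces an $n$-equivalence $(W,e)\to(T,e)$.
\end{lem}

\begin{proof}
Remove the points of $T$ with even fibre, together with their fibres. These are invariant $\AS$ sets of dimension $<n$. What remains is an odd map, and in Example \ref{odd} we have $\dim F_k<n$ for $k\ge2$.
\end{proof}

\begin{prop}\label{factor}
Let $X\in\D_n$ and let $B$ be a smooth complex. Every morphism $f:X\to B$ in $\D$ is a composite $X\to C\to B$, where $C$ is smooth, $X\to C$ is an $n$-equivalence, and $C\to B$ is an analytic chain map.
\end{prop}

\begin{proof}
Say that $f$ \emph{factors} if it has this form. We first prove:

\smallskip\noindent($*$) \emph{Given a distinguished triangle $X_1\to X\to X_2$, suppose that the restriction of $f$ to $X_1$ factors, and that every morphism from $X_2$ to a smooth complex factors. Then $f$ factors.}

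\smallskip
Let $X_1\to C_1\to B$ be the factorization. The map from $X$ to the homotopy pushout of $X\leftarrow X_1\to C_1$ is an $n$-equivalence, and $f$ extends to this pushout. So we may assume $X_1=C_1$. The complex $B_1=\cone(C_1\to B)$ is smooth, and the octahedral axiom gives a triangle $X_2\to B_1\to\cone f$. Factor its first map as $X_2\to C_2\to B_1$, and put $E=\cone(X_2\to C_2)$ and $B_2=\cone(C_2\to B_1)$. By the octahedral axiom the analytic map $B\to B_2$ is a composite $B\to\cone f\to B_2$, and the second map has cone $E[1]$. Put $C=\cone(B\to B_2)[-1]$. A third application of the axiom gives a map $X\to C$ over $B$ with cone $E\in\D_{n-1}$. This proves ($*$).

We now use induction on $n$, the case $n<0$ being trivial. By ($*$) it suffices to treat a pair $X=(T,e)$ with group $G$, placed in degree $0$. Represent $f$ by chain maps $X\leftarrow X'\to B$, the first with acyclic cone. By Lemma \ref{null} applied to this cone, we may take $X'=eR$ for an equivariant standard resolution $R\to T$. The chain map $f':eR\to B$ is made of finitely many partial $\AS$ maps from the sets $F_k$ to closed manifolds. Extend these maps by constants, and list them together with the characteristic functions of their domains and of the types.

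By induction on $k$ we construct $G\times S_k$-equivariant models $M_k\supset W_k\to F_k$ in dimension $n$. Form the fibre product over $F_k$ of the pullbacks of $W_{k-1}$ by all projections $F_k\to F_{k-1}$; for $k=0$ take $T$. This set is generically bijective over $F_k$. Apply Proposition \ref{model} to it, with the listed maps and the maps to $W_{k-1}\subset M_{k-1}$. The projections then lift to analytic maps $M_k\to M_{k-1}$ carrying $W_k$ into $W_{k-1}$. The lifts commute with $G$ and satisfy the same identities as the projections, because they do so generically. Each component of $M_k$ belongs to one type.

Substituting $M_k$ for $F_k$ in $eR$ therefore gives a smooth complex $C$, and substituting $W_k$ gives a complex $W$. By Lemma \ref{generic}, the maps $W\to C$ and $W\to eR$ are $n$-equivalences. The pullback of $f'$ to $W$ extends to an analytic morphism $C\to B$, which is a chain map by density. So the restriction of $f$ to $W$ factors. The cone of $W\to X$ lies in $\D_{n-1}$, and we conclude by ($*$) and the inductive hypothesis.
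\end{proof}

\begin{prop}\label{additive}
There is a function $\beta$ from isomorphism classes of $\D$ to $\Z[t]$, additive on distinguished triangles, such that $\beta(B)=P(B)$ for every smooth complex $B$.
\end{prop}

\begin{proof}
We construct such a function on $\D_n$ by induction. For $n=-1$ its existence is Proposition \ref{acyclic}. Let $X\in\D_n$. Proposition \ref{factor} with $B=0$ gives an $n$-equivalence $c:X\to C$ with $C$ smooth. Put
\begin{equation*}
\beta(X)=P(C)-\beta(\cone c).
\end{equation*}

Given two choices $c_1$ and $c_2$, factor $X\to C_1\oplus C_2$ through an $n$-equivalence $c:X\to C$. The cone of the analytic map $C\to C_i$ is smooth and lies in $\D_{n-1}$. By the inductive hypothesis and the octahedral axiom,
\begin{equation*}
P(C_i)-P(C)=\beta(\cone(C\to C_i))=\beta(\cone c_i)-\beta(\cone c).
\end{equation*}
So $\beta(X)$ is well defined. Taking $c=1$ shows that $\beta=P$ on smooth complexes in $\D_n$. If $X\in\D_{n-1}$ then $C\in\D_{n-1}$, so the new definition agrees with the old one.

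Finally let $X\to Y\to Z$ be a triangle in $\D_n$. Choose $c_Y:Y\to C_Y$, and factor $X\to C_Y$ through $c_X:X\to C_X$. The $3\times3$ lemma (\cite{BBD}, 1.1.11) gives a map $c_Z:Z\to\cone(C_X\to C_Y)$ and a triangle $\cone c_X\to\cone c_Y\to\cone c_Z$. Thus $c_Z$ is an $n$-equivalence, and $\beta(Z)=\beta(Y)-\beta(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For an $\AS$ set $X$ let $\beta(X)$ be the value of Proposition \ref{additive} on the pair $(X,1)$. It satisfies \ref{groth}(2), since $X$ is the direct sum of $Y$ and $X\setminus Y$.

For \ref{groth}(1), apply Section \ref{finite} to $F=X\sqcup Y\to S$ with the relations $X$ and $\Gamma$. Then $\Gamma$ is a bijective uniform correspondence $\phi$. There are only finitely many uniform endomorphisms of $X$, so $\phi^t\phi$ has finite order and $\phi^{-1}$ is uniform. Hence $X(\tau)\cong Y(\tau)$ for every saturated $\tau$. Take resolutions $R\to X$ and $R'\to Y$ as in Lemma \ref{resolution}, and write
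\begin{equation*}
\sum_i(-1)^i(R_i-R_i')=\sum_\tau Q_\tau .
\end{equation*}
Here $\tau$ runs over the saturated types up to permutation, and $Q_\tau$ is a virtual sum of pairs $(\tau,e)$, that is, a virtual projective $\Z_2[\Aut\tau]$-module. Suppose $\tau$ is a shortest type with $Q_\tau\ne0$. Evaluating at $\tau$ gives split exact sequences of modules, so $Q_\tau=X(\tau)-Y(\tau)=0$ by the Krull--Schmidt theorem. This contradiction shows that all $Q_\tau$ vanish, and so $\beta(X)=\beta(Y)$. Existence is proved.

Next we show that, for a model $M\supset W\to X$ in dimension $n$,
\begin{equation}\label{multiple}
N\bigl([X]-[M]\bigr)\ \text{ is a combination of sets of dimension }<n
\end{equation}
for some integer $N>0$. As in Lemma \ref{generic}, it is enough to compare the source and target of a generically bijective odd map $F\to T$. The even and odd parts of the complex in Example \ref{odd} are isomorphic by a correspondence over $T$.

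A projective $\Z_2[S_k]$-module is determined by its character, which is integer valued and vanishes on elements of even order (\cite{Se}, Part III). By Artin's induction argument, a positive multiple of the module is a virtual sum of permutation modules $\Z_2[S_k/H]$ with $H$ cyclic of odd order. The corresponding pair $(F_k,\sum_{h\in H}h)$ is isomorphic, by a correspondence over $T$, to the set $F_k/H$. This set, embedded by polynomial invariants, is $\AS$ by Lemma \ref{basic}(a), and it has dimension $<n$ when $k\ge2$. So $N$ copies of $T$ and $N$ copies of $F$ become equivalent after sets of dimension $<n$ are added to both. This proves \eqref{multiple}.

By induction on dimension, every class in $\Ko$ has a positive multiple which is a combination of closed manifolds. So a homomorphism from $\Ko$ to a torsion-free group is determined by its values on closed manifolds. This gives the uniqueness of $\beta$, the equality with $\chi_c$ at $t=-1$, and, by the K\"unneth formula, multiplicativity. It also follows from \eqref{multiple} that $\beta(X)-P(M)$ has degree $<n$. If $\dim X=n$, the leading coefficient of $\beta(X)$ is therefore the number of components of $M$.

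By the Nash--Tognoli theorem and analytic approximation, a closed manifold is analytically isomorphic to a real algebraic set. The class of such a set is a polynomial in $[\R]$ already in the Grothendieck ring of semialgebraic $\AS$ sets \cite{F2}. Since $\beta(\R)=t$, the homomorphism $\beta$ is onto and its kernel is the torsion subgroup.
\end{proof}

\begin{rem}
Theorem \ref{main} shows that the virtual Betti numbers are universal among homomorphisms from $\Ko$ to torsion-free groups. We do not know whether $\Ko$ has torsion. Nor do we know whether $\beta$ remains unique if \ref{groth}(1) is imposed only for bijections.
\end{rem}

\end{document}
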